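\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{A short proof of global existence and decay for \\
 resonant Klein-Gordon systems \\ in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
Kawahara and Sunagawa proved that small solutions of a two-dimensional
quadratic Klein-Gordon system with masses $m_2=2m_1>0$ are global and decay
like $|t|^{-1}$, provided that the nonlinearity satisfies either the null
condition or a positivity condition which covers the Yukawa type interaction.
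We give a short proof of their theorem. It uses the ordinary energy
inequality on the planes $t=\mathrm{const}$ and an integration along rays,
and it treats the two conditions at once.\\

\noindent{\bf Key Words:}\
Klein-Gordon systems; Mass resonance; Time decay; Vector field method.\\

\noindent{\bf 2020 Mathematics Subject Classification:}\
35L71, 35B40, 35L15

\section{Introduction}

This note deals with the system
\begin{align}
 (\Box+m_j^2)u_j=F_j(u,\pa u), \qquad (t,x)\in\R^{1+2},\ j=1,2,
 \label{eq}
\end{align}
for real-valued $u_1$, $u_2$, with the initial condition
\begin{align}
 u_j(0,x)=\eps f_j(x), \qquad \pa_t u_j(0,x)=\eps g_j(x).
 \label{data}
\end{align}
Here $\pa=(\pa_0,\pa_1,\pa_2)=(\pa_t,\pa_{x_1},\pa_{x_2})$,
$\Box=\pa_0^2-\pa_1^2-\pa_2^2$, $0<m_1\le m_2$,
$f_j,g_j\in C_0^\infty(\R^2)$, and $\eps>0$ is small. Each $F_j$ is a smooth
function on $\R^2\times\R^{2\times3}$ which vanishes at the origin together
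with its first derivatives. The question is whether the solution is global
and decays as a free one does, that is, whether
\begin{align}
 \|u(t)\|_{L^p(\R^2)}+\|\pa u(t)\|_{L^p(\R^2)}
 \le C\eps(1+|t|)^{-(1-2/p)}, \qquad t\in\R,\ 2\le p\le\infty.
 \label{decay}
\end{align}

The answer depends on the masses. It is always affirmative if $m_2\ne2m_1$
(\cite{su1}, \cite{tsu}). If $m_2=2m_1$, then \eqref{decay} can fail already
for $F_1=0$, $F_2=u_1^2$ (\cite{su2}). In this resonant case
Delort--Fang--Xue \cite{dfx} obtained \eqref{decay} under a null condition.
Kawahara--Sunagawa \cite{ks} found a second sufficient condition, which admits
the Yukawa type interaction
\begin{align}
 F_1=u_1u_2, \qquad F_2=u_1^2.
 \label{yukawa}
\end{align}
Their proof follows \cite{de} and \cite{dfx} in moving the Cauchy problem to a
hyperboloid and conjugating the equation by an exponential weight. It then
needs commutator estimates for the new operator, a weighted product estimate,
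two energy inequalities, and an iteration which exchanges derivatives for
powers of the time. The later one-dimensional result of Kim \cite{kim} is set
in the same framework. Katayama--Ozawa--Sunagawa \cite{kos} avoid hyperbolic
coordinates by classifying the null nonlinearities algebraically, but they
point out that their method does not apply to \eqref{yukawa}.

The purpose of this note is to prove the theorem of \cite{ks} without any of
these steps. Along a ray from the origin, with $\tau=\sqrt{t^2-|x|^2}$, the
function $\tau u$ solves an ordinary differential equation up to an error of
size $\tau^{-1}$ times some derivatives of $u$. Thus {\em any} positive rate
of decay for these derivatives makes the error integrable, and the ordinary
energy inequality provides such a rate. The powers of $t/\tau$ which are lost
near the light cone are recovered from the equation itself. What remains is
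to differentiate one scalar function along the ray.

The ingredients have earlier sources. The equation along rays goes back to
Klainerman \cite{kl1}, and so does the extra decay near the light cone
\cite{kl2} (see also \cite{dm}). Sobolev inequalities like
Lemma \ref{lem_sob} below are known from the work of Georgiev \cite{geo}.
The weights in Lemma \ref{lem_alg} are, up to normalization, those of
\cite[Lemma 6.1]{ks}. The cubic correction there is a normal form in the
sense of Shatah \cite{sh}; it is applied to a quadratic quantity rather than
to the unknown, as in \cite{kim}. Finally, using the structural condition
only at order zero, and letting the higher derivatives grow slowly, is a
scheme familiar from wave equations (see \cite{kms}; compare also \cite{lm}).
Our contribution is the way these ideas are combined. We quote only the
classical local existence theory and the standard energy and Sobolev
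inequalities.

\section{Main result}

Let $Q_j$ be the quadratic part of the Taylor expansion of $F_j$ at the
origin, and let
$\mathbb{H}=\{\omega\in\R^3:\omega_0^2-\omega_1^2-\omega_2^2=1\}$.
For $\omega\in\mathbb{H}$ and $z=(z_1,z_2)\in\C^2$ we write
\[
 Y(\omega,z)=\Bigl((\Real z_k)_{k=1,2},\
 (-\omega_am_k\Imag z_k)_{k=1,2;\ a=0,1,2}\Bigr),
 \qquad q_j(\omega,z)=Q_j\bigl(Y(\omega,z)\bigr).
\]
In this notation the functions introduced in \cite{ks} are
\begin{align}
 \Phi_j(\omega)=\int_0^1
 q_j\bigl(\omega,(e^{2\pi i\theta},e^{4\pi i\theta})\bigr)\,
 e^{-2\pi ij\theta}\,d\theta, \qquad j=1,2,
 \label{Phi}
\end{align}
and the two conditions read as follows.
\begin{quote}
(a)\ $\Phi_1=\Phi_2=0$ on $\mathbb{H}$.
\end{quote}
\begin{quote}
(b)\ $\Phi_1\Phi_2$ is real-valued on $\mathbb{H}$, and
$\inf_{\mathbb{H}}\Phi_1\Phi_2>0$.
\end{quote}

\begin{thm}[Kawahara--Sunagawa \cite{ks}]\label{thm_main}
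Assume $m_2=2m_1>0$ and one of the conditions (a), (b). If $\eps$ is small
enough, then \eqref{eq}--\eqref{data} has a unique classical solution on
$\R^{1+2}$, and \eqref{decay} holds with $C$ independent of $\eps$.
\end{thm}

\begin{rmk}
The terms of $F_j$ of order three and higher are kept throughout the proof.
On the other hand, we differentiate the solution more often than \cite{ks}
does. This costs nothing, since the data are smooth.
\end{rmk}

\begin{rmk}
The conditions (a) and (b) serve only to produce the numbers $\lambda_j$ in
\eqref{lambda} and \eqref{balance} below. So the proof also covers, for
example, $F_1=u_1\pa_1u_2$, $F_2=-2u_1\pa_1u_1$. Here
$\Phi_1=\overline{\Phi_2}=im_1\omega_1/2$, so that neither condition holds,
but one can take $\lambda_1=\lambda_2=\omega_0^4$.
\end{rmk}

Section 3 fixes the setting. Section 4 contains the linear inequalities, and
Section 5 the algebraic consequence of (a) and (b). The a priori estimate is
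proved in Section 6, and \eqref{decay} is read off in Section 7. The letter
$C$ stands for positive constants which may depend on $m_j$, $F_j$, $f_j$,
$g_j$, but not on $\eps$, on the time interval, or on the ray.

\section{Reduction of the problem}

Reversing the time replaces $\Phi_j(\omega)$ by
$\Phi_j(-\omega_0,\omega_1,\omega_2)$, which preserves (a) and (b). Hence it
is enough to solve the problem forward. Choose $t_0\ge2$ so that the data are
supported in $\{|x|\le t_0-1\}$, and translate the time so that they are given
at $t=t_0$. By the classical local theory (see \cite[Section 6.4]{hor}), there
is a $C^\infty$ solution $u$ on a maximal strip $[t_0,T^*)\times\R^2$ with the
following properties. It is unique among $C^2$ solutions, it is supported in
\[
 D=\{(t,x):t\ge t_0,\ |x|\le t-1\},
\]
and $T^*=\infty$ unless $\sum_{|\alpha|\le2}|\pa^\alpha u|$ is unbounded.

All pointwise estimates below are made in $D$. There we put
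\[
 \tau=\sqrt{t^2-|x|^2}, \qquad
 \omega=\frac{(t,-x_1,-x_2)}{\tau}\in\mathbb{H}, \qquad
 \pa_\tau=\frac{t\pa_t+x\cdot\nabla_x}{\tau}.
\]
Since $\tau^2=(t-|x|)(t+|x|)\ge t$ in $D$, we have
\begin{align}
 |\omega_a|\le\omega_0, \qquad 1\le\omega_0=t/\tau\le t^{1/2}\le\tau.
 \label{omega}
\end{align}
The field $\pa_\tau$ differentiates along the rays from the origin. On such a
ray $\omega$ is constant and $d\tau/\tau=dt/t$. A ray which meets $D$ stays in
$D$ from its first point of contact on; we call this point its
{\em entry point}. Either it lies on $|x|=t-1$, where $u$ vanishes with all
its derivatives, or it lies on $t=t_0$. In the second case
$\omega_0\le t_0^{1/2}$, and each derivative of $u$ is $O(\eps)$ by
\eqref{eq} and \eqref{data}.

\section{Commuting vector fields and pointwise inequalities}

We use the six vector fields
\[
 \pa_0,\ \pa_1,\ \pa_2, \qquad L_k=t\pa_k+x_k\pa_t\quad(k=1,2), \qquad
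 \Omega=x_1\pa_2-x_2\pa_1,
\]
which commute with $\Box$. We denote by $\Gamma^I$ a product of $|I|$ of them,
taken in any order, and set
\[
 |\phi|_s=\sum_{|I|\le s}|\Gamma^I\phi|, \qquad
 \|\phi(t)\|_s=\bigl\|\,|\phi(t,\cdot)|_s\bigr\|_{L^2(\R^2)}.
\]
The commutator of any of these fields with $\pa_a$ is a linear combination of
$\pa_0,\pa_1,\pa_2$ with constant coefficients. Therefore $U=(u,\pa u)$
satisfies
\begin{align}
 C^{-1}|U|_s\le\sum_{|I|\le s}\bigl|(\Gamma^Iu,\pa\Gamma^Iu)\bigr|
 \le C|U|_s.
 \label{equiv}
\end{align}

\begin{lem}\label{lem_id}
For smooth $\phi$, the following inequalities hold in $D$:
\begin{align}
 |\Box\phi|&\le C\omega_0^{-2}|\phi|_2, \label{cone}\\
 |\tau\pa_a\phi-\omega_a\pa_\tau(\tau\phi)|&\le C\omega_0|\phi|_1
 \qquad(a=0,1,2), \label{first}\\
 |\pa_\tau^2(\tau\phi)-\tau\Box\phi|&\le C\tau^{-1}|\phi|_2. \label{second}
\end{align}
\end{lem}

\begin{proof}
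Let $S=\tau\pa_\tau$. Expanding the right hand sides, one verifies that
\begin{gather*}
 \Box=\omega_0^{-2}\pa_t^2
 -\frac1t\sum_{k=1}^2\Bigl(L_k\pa_k-\frac{x_k}{t}L_k\pa_t\Bigr),\\
 \tau^2\pa_0=tS-x_1L_1-x_2L_2,\\
 \tau^2\pa_1=-x_1S+tL_1+x_2\Omega, \qquad
 \tau^2\pa_2=-x_2S+tL_2-x_1\Omega,\\
 \tau^2\Box=S^2+S-L_1^2-L_2^2+\Omega^2.
\end{gather*}
The first identity gives \eqref{cone}, because $1/t\le\omega_0^{-2}$. The next
three give \eqref{first}, because $S\phi=\pa_\tau(\tau\phi)-\phi$. The last
gives \eqref{second}, because $(S^2+S)\phi=\tau\pa_\tau^2(\tau\phi)$.
\end{proof}

\begin{lem}\label{lem_sob}
If $\phi$ is smooth for $t_0\le t<T^*$ and supported in $D$, then
$|\phi(t,x)|\le Ct^{-1/2}\|\phi(t)\|_3$.
\end{lem}

\begin{proof}
Write $x=re$ with $r\ge0$ and $|e|=1$. From $t\pa_r=e_1L_1+e_2L_2-r\pa_t$ we
get
\[
 |\phi(t,x)|^2\le2\int_0^\infty|\phi\,\pa_r\phi|(t,re)\,dr
 \le\frac Ct\int_0^\infty|\phi(t,re)|_1^2\,(1+r)\,dr.
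\]
In the last integral, the part $r\le1$ is at most $C\|\phi(t)\|_3^2$ by the
embedding $H^2(\R^2)\subset L^\infty(\R^2)$. The part $r\ge1$ is at most
$C\|\phi(t)\|_2^2$ by the embedding
$H^1(\mathbb{S}^1)\subset L^\infty(\mathbb{S}^1)$, since $\Omega$ is the
angular derivative.
\end{proof}

\section{The resonant part of the nonlinearity}

For a function $G$ on $\C^2$, let
\[
 \mathcal{A}G(z)=\frac{d}{d\theta}
 G(e^{im_1\theta}z_1,e^{im_2\theta}z_2)\Big|_{\theta=0}
\]
be its derivative along the free oscillation. The hypotheses of
Theorem \ref{thm_main} enter only through the next lemma.

\begin{lem}\label{lem_alg}
Assume $m_2=2m_1$ and either (a) or (b). For each $\omega\in\mathbb{H}$ with
$\omega_0>0$ there are numbers $\lambda_1$, $\lambda_2$ with
\begin{align}
 C^{-1}\omega_0^4\le\lambda_j\le C\omega_0^8,
 \label{lambda}
\end{align}
and a real cubic form $G$ in $(\Real z,\Imag z)$ with coefficients bounded by
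$C\omega_0^{10}$, such that
\begin{align}
 \sum_{j=1}^2\lambda_j\Imag\bigl(\overline{z_j}\,q_j(\omega,z)\bigr)
 =\mathcal{A}G(z), \qquad z\in\C^2.
 \label{homol}
\end{align}
\end{lem}

\begin{proof}
Each $q_j$ is a quadratic form in $z_1,z_2,\overline{z_1},\overline{z_2}$ with
coefficients $O(\omega_0^2)$. Give $z_k$ the frequency $k$ and
$\overline{z_k}$ the frequency $-k$, and add frequencies in products. The only
quadratic monomial of frequency $1$ is $\overline{z_1}z_2$, and the only one
of frequency $2$ is $z_1^2$. By \eqref{Phi}, the coefficient of
$\overline{z_1}z_2$ in $q_1$ is $\Phi_1$, and that of $z_1^2$ in $q_2$ is
$\Phi_2$.

Under (a), take $\lambda_1=\lambda_2=\omega_0^4$. Under (b), take
$\lambda_1=\omega_0^6|\Phi_2|$ and $\lambda_2=\omega_0^6|\Phi_1|$; then
\eqref{lambda} follows from $|\Phi_j|\le C\omega_0^2$ and
$|\Phi_1||\Phi_2|=\Phi_1\Phi_2\ge C^{-1}$. In both cases
\begin{align}
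 \lambda_1\Phi_1=\lambda_2\overline{\Phi_2}.
 \label{balance}
\end{align}
Now split $\sum_j\lambda_j\overline{z_j}q_j=\sum_\mu P_\mu$ according to the
frequency $\mu\in\mathbb{Z}$. The term
\[
 P_0=\lambda_1\Phi_1\,\overline{z_1}^2z_2+\lambda_2\Phi_2\,z_1^2\overline{z_2}
\]
is real by \eqref{balance}, and $\mathcal{A}P_\mu=i\mu m_1P_\mu$. Hence
$G=\Imag\sum_{\mu\ne0}P_\mu/(i\mu m_1)$ has the required properties.
\end{proof}

\section{A priori estimate}

Fix $n=27$ and $\delta=1/(10n)$. For $t_0\le T<T^*$ we define
\[
 M(T)=\max_{0\le s\le n}\ \sup_{t_0\le t\le T,\ x\in\R^2}
 t^{1-s\delta}\,|U(t,x)|_s.
\]
No loss of decay is allowed for $s=0$, while each vector field may cost a
factor $t^\delta$.

\begin{lem}\label{lem_apriori}
There are constants $\eps_1\in(0,1]$ and $C_1$, independent of $T$, with the
following property: if $\eps\le\eps_1$ and $M(T)\le\eps^{1/2}$, then
$M(T)\le C_1\eps$.
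\end{lem}

This lemma yields global existence. Indeed, $M$ is continuous on $[t_0,T^*)$
and $M(t_0)\le C\eps$. If $\eps$ is so small that both $M(t_0)$ and $C_1\eps$
are less than $\eps^{1/2}$, then $M$ can never take the value $\eps^{1/2}$.
So $M(T)\le C_1\eps$ for all $T<T^*$, and Section 3 shows that $T^*=\infty$.

We prove the lemma in three steps, of which only the last uses (a) or (b).
Throughout, $t\le T$ and $M=M(T)\le\eps^{1/2}\le1$.

\subsection{Energy estimate and weak decay}

We first show that $F=(F_1,F_2)$ satisfies
\begin{align}
 |F(U)|_s\le CM\sum_{l=0}^st^{-1+(s-l)\delta}\,|U|_l,
 \qquad 0\le s\le2n.
 \label{leibniz}
\end{align}
We have $|F(U)|\le C|U|^2\le CMt^{-1}|U|$. For $1\le|I|\le s$, the chain rule
expresses $\Gamma^I(F(U))$ as a sum of terms
\[
 F^{(\nu)}(U)[\Gamma^{I_1}U,\dots,\Gamma^{I_\nu}U], \qquad
 1\le|I_1|\le\dots\le|I_\nu|, \qquad |I_1|+\dots+|I_\nu|=|I|.
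\]
If $\nu=1$, we use $|F'(U)|\le C|U|\le CMt^{-1}$. If $\nu\ge2$, then for
$k<\nu$ we have $|I_k|\le n$, so that
$|\Gamma^{I_k}U|\le Mt^{-1+|I_k|\delta}$. In both cases the term is bounded by
the summand of \eqref{leibniz} with $l=|I_\nu|$.

The energy inequality for $(\Box+m_j^2)\Gamma^Iu_j=\Gamma^I(F_j(U))$ and
\eqref{equiv} give
\[
 \|U(t)\|_s\le C\eps+C\int_{t_0}^t\|F(U(t'))\|_s\,dt'.
\]
Multiply this by $t^{-s\delta}$, and use $t^{-s\delta}\le(t')^{-s\delta}$ and
\eqref{leibniz}. For $E(t)=\sum_{s\le2n}t^{-s\delta}\|U(t)\|_s$ we obtain
\[
 E(t)\le C\eps+CM\int_{t_0}^tE(t')\,\frac{dt'}{t'}.
\]
By Gronwall's lemma, $E(t)\le C\eps t^{CM}$. Since $2n\delta=1/5$, we can
choose $\eps_1$ so that
\begin{align}
 \|U(t)\|_{2n}\le C\eps t^{1/4}.
 \label{energy}
\end{align}

Next we read the equation as
$m_j^2\Gamma^Iu_j=\Gamma^I(F_j(U))-\Box\Gamma^Iu_j$. By \eqref{leibniz},
\eqref{cone} and \eqref{omega},
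\[
 |u|_s\le Ct^{-1/2}|U|_s+C\omega_0^{-2}|u|_{s+2}
 \le C\omega_0^{-1}|u|_{s+2}, \qquad s\le2n.
\]
Put $\rho=|u|_{n+2}$. We apply the last inequality eleven times, and then
Lemma \ref{lem_sob} and \eqref{energy}. As $n+27=2n$, the result is
\begin{align}
 \omega_0^{11}\rho\le C|u|_{n+24}\le Ct^{-1/2}\|u(t)\|_{2n}
 \le C\eps t^{-1/4}.
 \label{weak}
\end{align}
This bound will control all the error terms.

\subsection{Pointwise estimate of the derivatives}

For $|I|\le n$ and $j=1,2$, set
\[
 z_j^I=\Bigl(1-\frac{i}{m_j}\pa_\tau\Bigr)(\tau\Gamma^Iu_j), \qquad
 h_j^I=(\pa_\tau^2+m_j^2)(\tau\Gamma^Iu_j).
\]
Then
\begin{align}
 \pa_\tau z_j^I=im_jz_j^I-\frac{i}{m_j}h_j^I,
 \label{ode}
\end{align}
and \eqref{second} and \eqref{first} become
\begin{align}
 |h_j^I-\tau\Gamma^I(F_j(U))|&\le C\rho/\tau, \label{h}\\
 |\tau(\Gamma^Iu,\pa\Gamma^Iu)-Y(\omega,z^I)|&\le C\omega_0\rho. \label{Y}
\end{align}
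Since $t=\omega_0\tau$ and $|Y(\omega,z)|\le C\omega_0|z|$, it follows from
\eqref{Y} and \eqref{weak} that
\begin{align}
 t\,|(\Gamma^Iu,\pa\Gamma^Iu)|\le C\omega_0^2|z^I|+C\eps.
 \label{recover}
\end{align}
It therefore suffices to bound $\omega_0^2|z^I|$. At the entry point of any
ray this quantity is $O(\eps)$, by Section 3.

Let $1\le|I|=s\le n$. By \eqref{leibniz} and the definition of $M$, we have
$|F(U)|_s\le CM^2t^{-2+s\delta}\le C\eps t^{-2+s\delta}$. Hence \eqref{ode},
\eqref{h} and \eqref{weak} give
\[
 \omega_0^2\bigl|\pa_\tau(e^{-im_j\tau}z_j^I)\bigr|
 =\frac{\omega_0^2|h_j^I|}{m_j}\le\frac{C\eps t^{s\delta}}{\tau}.
\]
We integrate from the entry point. Since $d\tau/\tau=dt/t$ and $s\delta>0$,
we find
\begin{align}
 \omega_0^2|z^I|\le C\eps t^{|I|\delta}, \qquad 1\le|I|\le n.
 \label{high}
\end{align}

\subsection{Pointwise estimate at order zero}

For $|I|=0$ the same integration would lose a logarithm, and we use
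Lemma \ref{lem_alg} instead. We drop the index $I$. From the definition of
$z$ we have $|z|\le Ct|U|$. Together with $t|U|\le M$, $|U|\le C\rho$ and
\eqref{h}, this gives
\begin{align}
 |z|\le CM, \qquad |z|\le C\omega_0\tau\rho, \qquad |h|\le C\rho.
 \label{rough}
\end{align}
Moreover, $\tau|F_j(U)-Q_j(U)|\le C\tau|U|^3\le C\rho/\tau$ and
$\tau Q_j(U)=Q_j(\tau U)/\tau$. Both $\tau U$ and $Y(\omega,z)$ are
$O(\omega_0)$, so \eqref{Y} implies
$|Q_j(\tau U)-q_j(\omega,z)|\le C\omega_0^2\rho$. In view of \eqref{h}, we
conclude that
\begin{align}
 \Bigl|h_j-\frac{q_j(\omega,z)}{\tau}\Bigr|\le\frac{C\omega_0^2\rho}{\tau}.
 \label{main}
\end{align}

Fix a ray, take $\lambda_j$ and $G$ from Lemma \ref{lem_alg} for its constant
value of $\omega$, and consider
\[
 H=\frac12\sum_{j=1}^2m_j\lambda_j|z_j|^2-\frac{G(z)}{\tau}.
\]
By \eqref{ode},
\[
 \frac{m_j}{2}\pa_\tau|z_j|^2=\Imag(\overline{z_j}h_j), \qquad
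 \bigl|\pa_\tau(G(z))-\mathcal{A}G(z)\bigr|\le C\omega_0^{10}|z|^2|h|.
\]
The identity \eqref{homol} thus cancels the leading terms of $\pa_\tau H$, and
there remains
\begin{align*}
 |\pa_\tau H|
 &\le\sum_{j=1}^2\lambda_j|z_j|\Bigl|h_j-\frac{q_j(\omega,z)}{\tau}\Bigr|
 +C\omega_0^{10}\Bigl(\frac{|z|^2|h|}{\tau}+\frac{|z|^3}{\tau^2}\Bigr)\\
 &\le\frac{CM\omega_0^{11}\rho}{\tau}
 \le\frac{C\eps Mt^{-1/4}}{\tau}.
\end{align*}
Here we have used \eqref{lambda}, \eqref{main}, \eqref{rough} and
\eqref{weak}. Since $|H|\le C\eps^2$ at the entry point, integration gives
$|H|\le C\eps^2+C\eps M$. By \eqref{rough} and \eqref{weak} we also have
$|G(z)|/\tau\le CM^2\omega_0^{11}\rho\le C\eps M$. The lower bound in
\eqref{lambda} now yields
\begin{align}
 \omega_0^4|z|^2\le C\eps^2+C\eps M.
 \label{low}
\end{align}

Inserting \eqref{high} and \eqref{low} into \eqref{recover}, and using
\eqref{equiv}, we arrive at
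\[
 M\le C\eps+C(\eps M)^{1/2}\le C\eps+\frac M2.
\]
This proves Lemma \ref{lem_apriori}.\qed

\section{End of the proof of Theorem \ref{thm_main}}

We have shown that $T^*=\infty$ and that $M(T)\le C_1\eps$ for all $T$. In
particular $|U(t,x)|\le C_1\eps/t$. Since $U(t,\cdot)$ is supported in a disc
of radius $t$,
\[
 \|U(t)\|_{L^p(\R^2)}\le C_1\eps t^{-1}(\pi t^2)^{1/p}, \qquad
 t\ge t_0,\ 2\le p\le\infty.
\]
Undoing the translation of the time, we obtain \eqref{decay} for $t\ge0$.
Negative times and uniqueness were dealt with in Section 3.\qed

\end{document}
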